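\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title{Spectral Clustering Oracles with an Optimal Trade-off\\ between Preprocessing and Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n$-vertex graph splits into $k$ clusters of inner conductance $\varphi$ and outer conductance $\e\ll\varphi^2$. How much of the graph must be read in advance if the cluster of a vertex is later to be found with $Q$ probes? The oracle of Gluch, Kapralov, Lattanzi, Mousavifar and Sohler, like its successors, pays a factor $n^{\Omega(\e/\varphi^2)}$ in both phases, however small $Q$ is.

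For every $1\le Q\le\sqrt{n/k}$ we give an oracle with error $O(\e/\varphi^2)$ per cluster that makes $O^*(Q)$ probes per query and $O^*(n/Q^{1-\alpha})$ probes in preprocessing. Time and space are within a factor $k^{O(1)}$ of these bounds. Here
\[
\alpha=(4+o(1))\,\frac{\lambda_k}{h(\lambda_{k+1})}\le(4+o(1))\,\frac{\e}{\varphi^2}\qquad\text{as }\e/\varphi^2\to0,
\]
where the $\lambda_i$ are the Laplacian eigenvalues and $h$ is an explicit entropy function. In particular, sublinear preprocessing is compatible with polylogarithmic query time. We also prove a matching lower bound: for every degree $d\ge3$ and every $Q=o(\sqrt n)$, the constant $4$ in front of $\lambda_k/h(\lambda_{k+1})$ cannot be lowered.

The oracle runs spectral clustering on a sparse matrix of clipped collision counts. Clipping lets the walks stop as soon as their Shannon entropy reaches about $\ln Q$, which is the source of the sharp constant.
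\end{abstract}

\section{Introduction}

A clustering oracle reads a small part of a graph, and then reports the cluster of any given vertex after a few more probes. Gluch, Kapralov, Lattanzi, Mousavifar and Sohler~\cite{GKLMS} constructed such an oracle for graphs that consist of $k$ clusters of comparable size, with inner conductance $\varphi$ and outer conductance $\e\ll\varphi^3/\log k$. For any $\delta\in(0,1/2]$, their main theorem gives error $O(\e\log k/\varphi^3)$ per cluster with
\begin{equation}\label{eq:old}
\text{query time}\approx n^{\delta+O(\e/\varphi^2)},\qquad
\text{preprocessing time}\approx 2^{\mathrm{poly}(k/\e)}\,n^{1-\delta+O(\e/\varphi^2)}.
\end{equation}
The birthday paradox explains the exponents $\delta$ and $1-\delta$. The overhead $n^{O(\e/\varphi^2)}$ is less well understood. Some overhead is needed at $\delta=1/2$~\cite{Yos,CKKMP}. In~\eqref{eq:old}, however, the constants in the exponents are in the hundreds, and the overhead keeps the query time polynomial in $n$ even when almost the whole graph has been read.

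\begin{center}
\fbox{\parbox{0.9\textwidth}{\centering
If a query may make $Q$ probes, how many probes are necessary and sufficient in preprocessing?}}
\end{center}

We answer this question, including the leading constant in the exponent. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the normalized Laplacian. For $\lambda\in(0,1)$ put
\[
h(\lambda)=2y\tanh y,\qquad\text{where }y>0\text{ and }\cosh y=\frac1{1-\lambda}.
\]
Since $y\sinh y\ge2(\cosh y-1)$, we have $h(\lambda)\ge4\lambda$.

\begin{theorem}[Informal]
For $\e\ll\varphi^2$ and $1\le Q\le\sqrt{n/k}$ there is an oracle with error $O(\e/\varphi^2)$ per cluster that makes $\approx Q$ probes per query and $\approx n/Q^{1-\alpha}$ probes in preprocessing, where $\alpha=(4+o(1))\lambda_k/h(\lambda_{k+1})$. The constant $4$ is optimal.
\end{theorem}

Thus the overhead is a power of the query time and not of the size of the graph.

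\paragraph{Comparison to later oracles.}
Shen and Peng~\cite{SP} made the preprocessing time polynomial in $k$, provided that $\e$ is polynomially small in $k$. Kapralov, Kochetkova and Wrzos-Kaminska~\cite{KKW} removed the polynomial factors in $k$. Their oracle has overall error $\widetilde O((\e/\varphi^2)^{1/3})$, query time about $\sqrt{n/k}$ and preprocessing time about $\sqrt{nk}$, and they sketch a full trade-off. Both times carry an overhead $n^{O((\e/\varphi^2)\log(1/\e))}$. Shen, Zhu, Peng and Huang~\cite{SZPH} extended the trade-off between space and query time to space below $\sqrt n$, again with overhead $n^{O(\e/\varphi^2)}$. For constant $\e$, none of these oracles has query time $n^{o(1)}$, and none determines the constant in the exponent.

\paragraph{Our results: a clustering oracle.}
Let $G=(V,E)$ be a simple $d$-regular graph with $V=[n]$. A \emph{probe} returns the $i$-th neighbor of a given vertex. We use the model of~\cite{GKLMS}.

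\begin{definition}[$(k,\varphi,\e)$-clustering]
A partition $C_1,\dots,C_k$ of $V$ with $|C_i|/|C_j|=O(1)$ for all $i,j$ is a $(k,\varphi,\e)$-clustering if, for every $i$,
\[
|E(C_i,V\setminus C_i)|\le\e d|C_i|,\qquad
|E(U,C_i\setminus U)|\ge\varphi d|U|\quad\text{for all }U\subseteq C_i\text{ with }|U|\le|C_i|/2 .
\]
\end{definition}

\begin{definition}[Clustering oracle]
A clustering oracle has a preprocessing phase, after which it answers membership queries for a partition $\widehat C_1,\dots,\widehat C_k$ that depends only on $G$ and its random seed. It has \emph{error $\xi$ per cluster} if, with probability at least $9/10$, the parts can be numbered so that $|\widehat C_i\triangle C_i|\le\xi|C_i|$ for all $i$.
\end{definition}

A graph with a $(k,\varphi,\e)$-clustering has $\lambda_k\le2\e$ and $\lambda_{k+1}\ge\varphi^2/2$~\cite[Lemma~3]{GKLMS}. Our algorithm is given $n,d,k,\e$, the bound on the ratio of cluster sizes, and two numbers $\mu,\lambda$ with
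\begin{equation}\label{eq:promise}
\lambda_k\le\mu\le2\e,\qquad 0<\lambda\le\min\{\lambda_{k+1},\bar\lambda\},
\end{equation}
where $\bar\lambda<1$ is any fixed constant. We write $\beta=\e/\lambda$. With $\bar\lambda\ge1/2$, the choice $\mu=2\e$, $\lambda=\varphi^2/2$ is always valid. Implicit constants in the upper bound depend only on $\bar\lambda$ and the size ratio. The notation $O^*$ hides factors polynomial in $\log n$ and $1/\e$, and nothing else.

\begin{theorem}\label{thm:main}
Let $G$ admit a $(k,\varphi,\e)$-clustering, let~\eqref{eq:promise} hold, and let $\beta$ be at most a sufficiently small constant. There is
\[
\alpha=\bigl(4+O(\sqrt\beta)\bigr)\frac{\mu}{h(\lambda)}
\]
such that for every integer $1\le Q\le\sqrt{n/k}$ there is a clustering oracle with error $O(\beta)$ per cluster that
\begin{itemize}
\item makes $O^*(n/Q^{1-\alpha})$ probes in preprocessing, using $O^*(k^{O(1)}n/Q^{1-\alpha})$ time and space,
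\item makes $O^*(Q)$ probes per query, using $O^*(k^{O(1)}Q)$ time,
\item uses $O^*(k^{O(1)})$ random bits.
\end{itemize}
\end{theorem}

In the notation of~\eqref{eq:old}, and up to factors $\mathrm{poly}(k\log n/\e)$, we get query time $n^\delta$ and preprocessing time
\[
n^{1-\delta+(4+o(1))\,\delta\e/\varphi^2}\qquad\text{for all }\delta\in[0,1/2].
\]
The factor $n^{O(\e/\varphi^2)}$ in the number of random bits of~\cite{GKLMS} also disappears.

\paragraph{Our results: a matching lower bound.}
The lower bound allows adaptive probes and unlimited time and space.

\begin{theorem}\label{thm:lower}
Fix $d\ge3$, let $\lambda^*=1-2\sqrt{d-1}/d$, and fix $0<\zeta<\lambda^*/2$. For every sufficiently small $\mu>0$ there is $c>0$ such that the following holds for all large $n$ divisible by $4$ and all $1\le Q\le c\sqrt n$. Suppose that an oracle has error $1/20$ per cluster on all $d$-regular $n$-vertex graphs that admit a $(2,\lambda^*/20,5\mu)$-clustering and have $\lambda_2\le\mu$ and $\lambda_3\ge\lambda^*-\zeta$. If it makes at most $Q$ probes per query, then in the worst case it makes at least
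\[
c\,n/Q^{\,1-(4-\zeta)\mu/h(\lambda^*)}
\]
probes in preprocessing.
\end{theorem}

\paragraph{What is not settled.}
The two theorems match in the leading term of $\alpha$, expressed through eigenvalues. Our bound in terms of $\e/\varphi^2$ passes through Cheeger's inequality, and we do not show that its dependence on $\varphi$ is optimal. Our probe bounds have no factor $k^{O(1)}$, but our running times do. Hence the oracle of~\cite{KKW} can be faster when $k$ is polynomial in $n$.

\paragraph{Other related work.}
Collision counting goes back to expansion testing~\cite{GR}, and was applied to clusterable graphs in~\cite{CPS,CKKMP,Pen}. Kapralov and Kochetkova~\cite{KK} classify pairs of vertices in the presence of arbitrary noise, and suppress frequent collisions by down-weighting vertices. The function $h$ comes from random walks on groups. Gou\"ezel, Math\'eus and Maucourant~\cite{GMM}, sharpening a bound of Ledrappier~\cite{Led}, proved that spectral radius $1-\lambda$ forces asymptotic entropy at least $h(\lambda)$, with equality on regular trees. Our embedding is a Nystr\"om extension~\cite{WS}, as is, in effect, the dot product oracle of~\cite{GKLMS}. Our rounding combines the nested subspaces of~\cite{GKLMS} with Sinop's use of disjoint sets to control errors in spectral norm~\cite{Sin}. Our hard instances are the noisy parity instances of~\cite{Yos,CKKMP}.

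\section{Preliminaries}

Let $W$ be the adjacency matrix divided by $d$, let $L=I-W$, and let $H_t=e^{-tL}$. A \emph{walk of time $t$} takes a Poisson number of random steps, with mean $t$. Started at $z$, its endpoint has distribution $H_t(z,\cdot)$. We treat real arithmetic and sampling as exact. Generating a walk from $O^*(t+1)$ bits, in $O^*(t+1)$ steps, changes its distribution by at most $n^{-100}$, which is absorbed in our error terms.

Fix a constant $\kappa$ with $2n/(\kappa k)\le|C_i|\le\kappa n/(2k)$ for all $i$. We write $|u|$ for Euclidean norms of coordinate vectors, and $\|\cdot\|$ for norms of functions and operators. We use the Schur test: a matrix with absolute row sums at most $a$ and absolute column sums at most $a'$ has norm at most $\sqrt{aa'}$.

Let $\Pi$ be the projection onto the bottom $k$ eigenvectors of $L$. Let $\Pi_C$ be the projection onto the functions that are constant on every cluster.

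\begin{lemma}\label{lem:subspace}
Suppose that $|E(C_i,V\setminus C_i)|\le\e d|C_i|$ for all $i$, and that $\lambda_{k+1}\ge\lambda$. Then $\|\Pi-\Pi_C\|\le\sqrt{2\beta}$. If $g$ is supported on at most $a\min_i|C_i|$ vertices, then
\[
\ip{g,Lg}\ge\lambda\bigl(1-(\sqrt a+\sqrt{2\beta})^2\bigr)\|g\|^2 .
\]
\end{lemma}
\begin{proof}
If $g$ is constant on clusters, then $\lambda\|(I-\Pi)g\|^2\le\ip{g,Lg}\le2\e\|g\|^2$. The two projections have equal rank, so the first claim follows. In the second claim, $\|\Pi_Cg\|^2\le a\|g\|^2$ by Cauchy--Schwarz. Hence $\|\Pi g\|\le(\sqrt a+\sqrt{2\beta})\|g\|$.
\end{proof}

Put $p=2\lceil10\ln n\rceil$. The following concentration bound does not depend on the dimension, and includes the scalar case. The argument is Rudelson's~\cite{Rud}.

\begin{lemma}\label{lem:conc}
Let $Z$ be a sum of at most $n$ random positive semidefinite matrices $X_i$ that are $p$-wise independent, each of rank at most one and norm at most $R$. With probability at least $1-n^{-20}$,
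\[
\|Z-\E Z\|=O\bigl(\sqrt{R\,\|\E Z\|\log n}+R\log n\bigr),\qquad\text{and so}\qquad\|Z\|=O(\|\E Z\|+R\log n).
\]
\end{lemma}
\begin{proof}
Write $\|Y\|_p=(\E\tr|Y|^p)^{1/p}$. The value of $\|Z-\E Z\|_p$ is the same as under full independence, which we therefore assume. The noncommutative Khintchine inequality~\cite{Buc} states that $\E\tr(\sum_i\pm X_i)^p\le p^{p/2}\tr(\sum_iX_i^2)^{p/2}$ for fixed symmetric $X_i$, independent uniform signs and even $p$. We have $\sum_iX_i^2\preceq RZ$, and $Z$ has rank at most $n$. Symmetrization thus gives
\[
\|Z-\E Z\|_p\le2\sqrt{pR\,\|Z\|_{p/2}}\le2\sqrt{pR\,n^{1/p}\|Z\|_p}.
\]
Also $\|\E Z\|_p\le n^{1/p}\max\{R,\|\E Z\|\}$, because $\tr\E Z\le nR$. These two bounds imply $\|Z\|_p=O(\|\E Z\|+pR)$. Substitute this in the display and apply Markov's inequality to $\tr(Z-\E Z)^p$.
\end{proof}

\section{Technical overview}

\paragraph{The collision matrix.}
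A \emph{sketch} of a vertex is the list of endpoints of $Q$ walks of time $t$ from it. We take sketches of $m$ random vertices and count the collisions between them. In the resulting matrix the eigenvalues that describe the clusters have relative size at least $\nu=e^{-2\mu t}$. Each row records about $mQ^2/n$ collisions, so the sampling noise has relative size about $\sqrt{n/(mQ^2)}$. It suffices to take $m\approx n/(Q\nu)^2$, and preprocessing then costs
\[
mQ\approx\frac nQ\,e^{4\mu t}.
\]
A query computes one more sketch and looks up its collisions with the stored ones.

\paragraph{How short can the walks be?}
Earlier oracles use few starting vertices and let the walks mix, which takes time of order $(\log n)/\lambda$. We use many starting vertices, and need only that two sketches rarely collide many times. The usual bound on $\|H_t(z,\cdot)\|_2^2$ guarantees a spread over $Q$ vertices at time $(\ln Q)/(2\lambda)$. This is too long by a factor of at least two, because the $\ell_2$ norm can be dominated by a tiny fraction of the walks. Section~\ref{sec:spread} shows that all but a fraction much smaller than $\nu$ of the walks have spread by time $t\approx(\ln Q)/h(\lambda)$. Clipping the collision counts neutralizes the remaining walks without having to identify them. Then $e^{4\mu t}\approx Q^{4\mu/h(\lambda)}$.

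\paragraph{The lower bound.}
On the hard instances, correlation decays geometrically with distance. A known label therefore carries total squared correlation only $R^{1-\rho}$ to any $R$ vertices, where $\rho\approx2\mu/h(\lambda^*)$. After $P$ probes we reveal about $P^2/n$ labels. This cuts the explored graph into trees of size $n/P$, each attached to at most two revealed labels. A query then gains information at most about $(P/n)^{1+\rho}Q^{1-\rho}$. The loss $\rho$ is paid once in each phase, which gives $\alpha\approx2\rho$.

\section{Properties of short walks in clusterable graphs}\label{sec:spread}

This section proves a tail bound version of the entropy inequality of~\cite{GMM}. We run the convexity argument of that paper on an $\ell_q$ norm with $q$ close to $1$. We also truncate the distribution, as in spectral profile bounds~\cite{GMT}, so that the bottom $k$ eigenvalues do not interfere. Put $\gamma=\sqrt\beta$.

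\begin{lemma}[Tail bound]\label{lem:tail}
There is an explicit $h'=(1-O(\gamma))h(\lambda)$ such that for all $z\in V$, $t\ge0$ and $0<K\le\beta n/(\kappa k)$,
\[
\sum_{v:\,H_t(z,v)>1/K}H_t(z,v)\le4\,\bigl(Ke^{-h't}\bigr)^{\gamma}.
\]
\end{lemma}
\begin{proof}
Let $q=1+\gamma$, $a=2/q-1$ and $\tau=1/(2K)$. Put $f=(H_t(z,\cdot)-\tau)_+$ and $g=f^{q/2}$. The support of $g$ has at most $2K\le\beta\min_i|C_i|$ vertices. By Lemma~\ref{lem:subspace},
\[
\ip{g,Wg}\le\frac{\|g\|^2}{\cosh y_0},\qquad\text{where }y_0>0\text{ and }\frac1{\cosh y_0}=1-(1-6\beta)\lambda .
\]
We have $H_t(z,\cdot)\le f+\tau$, with equality on the support of $f$. Therefore
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\|g\|^2\le q\Bigl(\sum_{u,v}W_{uv}f_u^{q-1}f_v-\|g\|^2\Bigr).
\end{equation}
By the symmetry of $W$, the sum equals $\sum W_{uv}g_ug_v\cosh(a\ln(g_u/g_v))$, taken over pairs in the support of $g$.

For $y\ge0$, the quantity $\cosh(ay)$ is a concave function of $\cosh y$, because the derivative $a\sinh(ay)/\sinh y$ is decreasing. The tangent at $y_0$ gives $\cosh(ay)\le a_0+a_1\cosh y$, with equality at $y_0$. Here $0\le a_1\le1$, and setting $y=0$ shows that $a_0\ge0$. Since $g_ug_v\cosh(\ln(g_u/g_v))=(g_u^2+g_v^2)/2$, the sum in~\eqref{eq:derivative} is at most
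\[
a_0\ip{g,Wg}+a_1\|g\|^2\le\frac{\cosh(ay_0)}{\cosh y_0}\,\|g\|^2 .
\]
Now $\cosh y_0-\cosh(ay_0)\ge(1-a)y_0\sinh(ay_0)$ and $q(1-a)=2\gamma$. Hence
\[
\frac d{dt}\|g\|^2\le-\gamma h'\|g\|^2,\qquad h':=\frac{2y_0\sinh(ay_0)}{\cosh y_0}=(1-O(\gamma))h(\lambda).
\]
The last estimate uses $\lambda\le\bar\lambda$. It follows that $\sum_vf_v^q\le e^{-\gamma h't}$. Finally, if $H_t(z,v)>2\tau$, then $H_t(z,v)\le2f_v\le2\tau^{-\gamma}f_v^q$. Summing over these $v$ proves the lemma.
\end{proof}

\section{A spectral embedding oracle}\label{sec:embedding}

In this section we construct a locally computable embedding that satisfies the directional variance bound of~\cite[Lemma~6]{GKLMS}.

\begin{definition}[Clustered embedding]
Let $X$ be a finite set partitioned into classes $C_1,\dots,C_k$, and let $i(x)$ be the index of the class of $x$. Give $Y\subseteq X$ the weight $w(Y)=k|Y|/|X|$. Vectors $f_x\in\R^k$, $x\in X$, are \emph{$\xi$-clustered around $e_1,\dots,e_k$} if the $e_i$ are orthogonal, all $|e_i|^2$ and $w(C_i)$ lie in $[1/\kappa,\kappa]$, and
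\begin{equation}\label{eq:variance}
\frac k{|X|}\sum_{x\in X}\ip{f_x-e_{i(x)},u}^2\le\xi|u|^2\qquad\text{for all }u\in\R^k .
\end{equation}
\end{definition}

\begin{theorem}[Embedding oracle]\label{thm:embedding}
Under the assumptions of Theorem~\ref{thm:main}, let $Q\ge Q_0:=\lceil(\ln n/\beta)^4\rceil$. With probability at least $0.98$ the following holds. Algorithm~\ref{alg:init} makes $O^*(n/Q^{1-\alpha})$ probes, and evaluating one vector $f_x$ takes $O^*(Q)$ probes. The running times are larger by a factor at most $O^*(k^{O(1)})$. The families $(f_x)_{x\in V}$ and $(f_\omega)_{\omega\in S'}$ are $O(\beta)$-clustered around the same vectors $e_1,\dots,e_k$.
\end{theorem}

\subsection{The algorithm}

With a sufficiently large constant $C$, set
\begin{gather*}
t=\frac{\ln Q+\gamma^{-1}\ln(4/\beta)}{h'-2\mu/\gamma},\qquad
\alpha=\frac{4\mu}{h'-2\mu/\gamma},\qquad \nu=e^{-2\mu t},\\
b=\frac{C\ln^2n}{\beta},\qquad \ell=\frac{nb}{Q^2},\qquad m=\Bigl\lceil\frac{\ell\ln n}{\beta\nu^2}\Bigr\rceil .
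\end{gather*}
Since $2\mu/\gamma\le4\gamma\lambda\le\gamma h(\lambda)$, the number $\alpha$ has the form claimed in Theorem~\ref{thm:main}, and $\alpha\le3\beta$. For small $\beta$ we have
\begin{equation}\label{eq:params}
4(Qe^{-h't})^\gamma=\beta\nu,\qquad
\nu^{-2}=Q^\alpha(4/\beta)^{\alpha/\gamma}\le2Q^\alpha,\qquad
e^{-2\lambda t}\le\nu e^{-\lambda t}\le\beta\nu .
\end{equation}
The last inequality uses $h(\lambda)=O(\lambda)$. From $Q_0\le Q\le\sqrt{n/k}$ we also get
\begin{equation}\label{eq:params2}
Q^{-1/2}\le\beta\nu,\qquad \beta\nu Q\ge\ln n,\qquad Q\le\beta Q^2/\kappa,\qquad mQ\le n,\qquad \ell\ge bk .
\end{equation}

A \emph{sketch with root $z$} is a tuple $\omega=(z;y_1,\dots,y_Q)$, where the $y_j$ are the endpoints of $p$-wise independent walks of time $t$ from $z$. The class of a sketch is the cluster of its root. Let $\Omega$ be the finite probability space of sketches with a uniformly random root. Define
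\[
\col(\omega,\omega')=\#\{(j,j'):y_j=y'_{j'}\},\qquad
A(\omega,\omega')=\frac n{Q^2}\min\{\col(\omega,\omega'),b\}.
\]

\begin{algorithm}[H]
\caption{\textsc{InitializeEmbedding}$(G,Q)$}\label{alg:init}
\begin{algorithmic}[1]
\State Draw independent families $S$ and $S'$, each of $m$ sketches from $\Omega$ that are $p$-wise independent
\State Store a dictionary that lists, for each vertex, its multiplicities in the sketches of $S$ that contain it
\State $A_{S'}:=(A(\omega,\omega')/m)_{\omega\in S',\,\omega'\in S}$
\State Find $M\in\R^{m\times k}$ such that $A_{S'}M$ has orthonormal columns and $\|M\|\le5/\nu$\label{ln:M}
\State Store a fresh seed that defines $p$-wise independent sketches $\omega_x$ with root $x$, for $x\in V$
\State Define $f_\omega:=(km)^{-1/2}M^T(A(\omega,\omega'))_{\omega'\in S}$ and $f_x:=f_{\omega_x}$ \Comment{evaluated on demand}
\end{algorithmic}
\end{algorithm}

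We first analyze $A$ as an operator on $L^2(\Omega)$, where $(Ag)(\omega)=\E_{\omega'}A(\omega,\omega')g(\omega')$. We then show that its leading eigenspace survives sampling.

\subsection{Stability under clipping}

Equip $V$ with the uniform probability measure. Let $J:L^2(V)\to L^2(\Omega)$ be the isometry given by $(Jg)(\omega)=g(z)$, where $z$ is the root of $\omega$.

\begin{lemma}\label{lem:clip}
$\|A-JH_{2t}\Pi J^*\|=O(\beta\nu)$.
\end{lemma}
\begin{proof}
\textbf{Step 1: no clipping.} Let $\bar A=(n/Q^2)\col$ and $(\Phi g)(\omega)=Q^{-1}\sum_jg(y_j)$. Then $\bar A=\Phi\Phi^*$. Given the root, $\Phi g$ is an average of pairwise independent variables with mean $JH_tg$. So $\|\Phi-JH_t\|\le Q^{-1/2}$, and by~\eqref{eq:params} and~\eqref{eq:params2},
\[
\|\bar A-JH_{2t}\Pi J^*\|\le2Q^{-1/2}+e^{-2\lambda t}\le3\beta\nu .
\]
It remains to show that $\|\bar A-A\|=O(\beta\nu)$.

\textbf{Step 2: regular sketches.} Call a walk from $z$ to $y$ \emph{heavy} if $H_t(z,y)>1/Q$, and \emph{light} otherwise. Let $H^\circ$ be $H_t$ with its entries above $1/Q$ set to zero. Call $z'$ \emph{close} to $z$ if $H_{2t}(z,z')>\kappa/(\beta Q^2)$. By Lemma~\ref{lem:tail} and~\eqref{eq:params}, every $z$ satisfies
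\begin{equation}\label{eq:heavy}
\sum_y(H_t-H^\circ)(z,y)\le\beta\nu,\qquad\sum_{z'\text{ close to }z}H_{2t}(z,z')\le\beta\nu .
\end{equation}
Call $\omega=(z;y_1,\dots,y_Q)$ \emph{regular} if
\begin{enumerate}
\item[(a)] it has $O(\beta\nu Q)$ heavy walks;
\item[(b)] each vertex is the endpoint of $O(\log n)$ of its light walks;
\item[(c)] $\sum_j\sum_{z'\text{ close to }z}H_t(y_j,z')=O(\beta\nu Q)$;
\item[(d)] $\sum_jQH^\circ(z',y_j)=O(1/\beta+\log n)$ for each $z'$ that is not close to $z$.
\end{enumerate}
Each of these quantities is a sum of $Q$ terms in $[0,1]$. Their means are at most $\beta\nu Q$, $1$, $\beta\nu Q$ and $Q^2H_{2t}(z,z')\le\kappa/\beta$, respectively. By Lemma~\ref{lem:conc}, a sketch is regular with probability at least $1-n^{-18}$.

\textbf{Step 3: the clipped mass.} Fix a regular $\omega$, and draw $\omega'$ from $\Omega$, with root $z'$. Consider three kinds of colliding pairs.
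\begin{itemize}
\item The walk of $\omega$ is heavy. Each endpoint of $\omega'$ is uniform, so by (a) the expected number of such pairs is $O(\beta\nu Q^2/n)$.
\item The walk of $\omega'$ is heavy. The expected number is $\frac Qn\sum_j\sum_{z'}(H_t-H^\circ)(z',y_j)\le\beta\nu Q^2/n$, by symmetry and~\eqref{eq:heavy}.
\item The root $z'$ is close to $z$. By (c), the expected number is $O(\beta\nu Q^2/n)$.
\end{itemize}
Now condition on a root $z'$ that is not close to $z$, and count the pairs in which both walks are light. By (b), each walk of $\omega'$ contributes $O(\log n)$ pairs. By (d), the expected total is $O(1/\beta+\log n)$. By Lemma~\ref{lem:conc}, the total exceeds $b$ with probability at most $n^{-20}$. Hence
\[
\E_{\omega'}(\bar A-A)(\omega,\omega')=O(\beta\nu)+n\cdot n^{-20}=O(\beta\nu).
\]
The kernel $\bar A-A$ is symmetric and takes values in $[0,n]$. Its restriction to pairs of regular sketches has norm $O(\beta\nu)$ by the Schur test. The remainder has Hilbert--Schmidt norm $O(n^{-8})$.
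\end{proof}

\subsection{Stability under sampling}

Let the coordinates of $\psi:\Omega\to\R^k$ be orthonormal eigenfunctions for the $k$ largest eigenvalues of $A$. Let $\Lambda$ be the diagonal matrix of these eigenvalues, and write
\[
A(\omega,\omega')=\psi(\omega)^T\Lambda\psi(\omega')+D(\omega,\omega').
\]
The operator $JH_{2t}\Pi J^*$ has rank $k$, and its nonzero eigenvalues are at least $\nu$. Lemma~\ref{lem:clip} and Weyl's inequality give $\Lambda\succeq(\nu/2)I$ and $\|D\|=O(\beta\nu)$.

A unit function in the span of $\psi$ has the form $Ag$ with $\|g\|\le2/\nu$. It is therefore within $O(\beta)$ of the range of $J\Pi$, and within $O(\gamma)$ of the range of $J\Pi_C$ by Lemma~\ref{lem:subspace}. Project $\psi$ onto the latter space and take the nearest orthonormal system. This gives $\chi:\Omega\to\R^k$, equal to a constant $\chi_i$ on class $i$, with
\begin{equation}\label{eq:chi}
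\E\,\chi\chi^T=I,\qquad\|\E(\psi-\chi)(\psi-\chi)^T\|=O(\beta).
\end{equation}
The first identity says that the $\chi_i$ are orthogonal and $|\chi_i|^2=n/|C_i|$.

For every $\omega$ we have $0\le A(\omega,\cdot)\le\ell$ and $\E_{\omega'}A(\omega,\omega')\le1$. By orthogonality,
\[
|\Lambda\psi(\omega)|^2+\E_{\omega'}D(\omega,\omega')^2=\E_{\omega'}A(\omega,\omega')^2\le\ell .
\]
Consequently,
\begin{equation}\label{eq:pointwise}
|\psi(\omega)|^2\le4\ell/\nu^2,\qquad\E_{\omega'}D(\omega,\omega')^2\le\ell,\qquad|D(\omega,\omega')|\le3\ell/\nu .
\end{equation}

For a family $\T$ of sketches, let $\Psi_\T$ and $X_\T$ be the matrices with rows $\psi(\omega)^T/\sqrt{|\T|}$ and $\chi(\omega)^T/\sqrt{|\T|}$, for $\omega\in\T$. Let $A_\T$ and $D_\T$ be the restrictions of the two kernels to $\T\times S$, divided by $\sqrt{|\T|m}$. Then
\begin{equation}\label{eq:decomp}
A_\T=\Psi_\T\Lambda\Psi_S^T+D_\T .
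\end{equation}
We identify $V$ with the family $(\omega_x)_{x\in V}$.

\begin{lemma}\label{lem:sampling}
With probability at least $1-n^{-10}$:
\begin{enumerate}
\item For $\T\in\{S,S',V\}$, class $i$ makes up a fraction $(1\pm O(\gamma))|C_i|/n$ of $\T$ for every $i$, and $\|\Psi_\T-X_\T\|=O(\gamma)$. In particular, all singular values of $\Psi_\T$ are $1\pm O(\gamma)$.
\item For $\T\in\{S',V\}$ we have $\|D_\T\|=O(\gamma\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the three families is $p$-wise independent and has between $m$ and $n$ members. The average of the distributions of its members is that of $\Omega$.

\textbf{Proof of item 1.} The class sizes are exact for $V$. For $S$ and $S'$ their expectations are $\Omega(m/k)=\Omega(\log n/\beta)$, and Lemma~\ref{lem:conc} applies. Next apply Lemma~\ref{lem:conc} to the matrices $(\psi-\chi)(\psi-\chi)^T/|\T|$. By~\eqref{eq:pointwise} and $k\le\ell$, each has norm $O(\ell/(\nu^2m))=O(\beta/\log n)$. With~\eqref{eq:chi} this gives $\|\Psi_\T-X_\T\|^2=O(\beta)$.

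\textbf{Proof of item 2.} Let $v_\omega=m^{-1/2}(D(\omega,\omega'))_{\omega'\in S}$. The matrix $\E_\omega v_\omega v_\omega^T$ has the same norm as the operator $\frac1m\sum_{\omega'\in S}D(\cdot,\omega')\otimes D(\cdot,\omega')$ on $L^2(\Omega)$. The expectation of this operator over $S$ is $D^2$. By Lemma~\ref{lem:conc} and~\eqref{eq:pointwise},
\[
\|\E_\omega v_\omega v_\omega^T\|=O(\beta^2\nu^2+\ell\log n/m)=O(\beta\nu^2).
\]
For each fixed $\omega$, the same lemma gives $|v_\omega|^2=O(\ell+\ell^2\log n/(\nu^2m))=O(\ell)$ with probability $1-n^{-20}$. Since $\T$ is independent of $S$, this bound holds for all members of $\T$ with probability $1-n^{-19}$.

Fix $S$, and replace by zero every $v_\omega$ that violates this bound. Applying Lemma~\ref{lem:conc} to the matrices $v_\omega v_\omega^T/|\T|$, $\omega\in\T$, gives $\|D_\T\|^2=O(\beta\nu^2+\ell\log n/m)=O(\beta\nu^2)$.
\end{proof}

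\subsection{Proof of Theorem~\ref{thm:embedding}}

\textbf{Correctness.} By~\eqref{eq:decomp} and Lemma~\ref{lem:sampling}, the $k$-th singular value of $A_{S'}$ is at least $\nu/4$, and the next one is $O(\gamma\nu)$. So a matrix $M$ as in line~\ref{ln:M} exists. Take any such $M$ and put $U=\Lambda\Psi_S^TM$. For $\T\in\{S',V\}$,
\[
\|A_\T M-\Psi_\T U\|\le\|D_\T\|\,\|M\|=O(\gamma).
\]
The case $\T=S'$ shows that all singular values of $U$ are $1\pm O(\gamma)$. Let $U'$ be the orthogonal matrix nearest to $U$. Then $\|A_\T M-X_\T U'\|=O(\gamma)$ for both families. The rows of $A_\T M$ are $\sqrt{k/|\T|}\,f_\omega^T$. So this is~\eqref{eq:variance} with $\xi=O(\beta)$ and $e_i=U'^T\chi_i/\sqrt k$. The bounds on $|e_i|^2$ and on the class weights follow from the choice of $\kappa$.

\textbf{Runtime.} The sketches cost $O^*(mQ)=O^*(n/(Q\nu^2))=O^*(n/Q^{1-\alpha})$ probes. A vertex occurs as an endpoint in at most $mQ/n\le1$ sketches of $S$ in expectation. By Lemma~\ref{lem:conc}, every vertex occurs in $O(\log n)$ of them. Hence for any $\omega$ the vector $(A(\omega,\omega'))_{\omega'\in S}$ has $O^*(Q)$ nonzero entries and is computed in time $O^*(Q)$.

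Line~\ref{ln:M} is implemented by subspace iteration. Start with an $m\times k'$ matrix $Y$ of $4$-wise independent signs. If $V_k$ holds the top $k$ right singular vectors of $A_{S'}$, then $\E\|V_k^TYY^TV_k/k'-I\|_F^2=O(k^2/k')$. So for a suitable $k'=O(k^2)$, all $k$ singular values of $V_k^TY$ are at least $1$ with probability $0.99$. Multiply $Y$ by $A_{S'}^TA_{S'}$ a total of $O(\log n)$ times, and let $Z$ hold the top $k$ left singular vectors of the result. By the singular value gap, the span of $Z$ is within $n^{-10}$ of that of $V_k$. Then $M=Z(Z^TA_{S'}^TA_{S'}Z)^{-1/2}$ is as required. The time is $O^*(k^{O(1)}mQ)$.\qed

\section{The main algorithm and its analysis}

Let $\xi=\Theta(\beta)$ be the bound from Theorem~\ref{thm:embedding}. We first approximate the centers $e_i$ using only the stored sketches $S'$. Each approximate center defines a threshold set in $V$. We then rank these sets so that no cluster loses many vertices to their overlaps.

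\subsection{Finding the centers}

Put $r=1/(100\kappa^{3/2})$ and $K=20\kappa+4/r^2$. For a $\xi$-clustered family on $X$ and $c\in\R^k$, let
\[
T(c)=\{x\in X:\ip{f_x,c}\ge|c|^2/2\}.
\]

\begin{lemma}\label{lem:threshold}
If $|c-e_i|\le2r$, then $w(T(c)\triangle C_i)\le20\kappa\xi$.
\end{lemma}
\begin{proof}
We have $|c|\ge0.98/\sqrt\kappa$ and $\ip{e_i,c}\ge|c|^2-2r|c|\ge\frac34|c|^2$. For $j\ne i$ we have $\ip{e_j,c}=\ip{e_j,c-e_i}\le2r\sqrt\kappa\le\frac14|c|^2$. So every $x\in T(c)\triangle C_i$ has $|\ip{f_x-e_{i(x)},c}|\ge|c|^2/4$. By~\eqref{eq:variance}, these points have weight at most $16\xi/|c|^2$.
\end{proof}

\begin{algorithm}[H]
\caption{\textsc{CarveCenters}$((f_x)_{x\in X})$}\label{alg:centers}
\begin{algorithmic}[1]
\For{$j=1$ to $k$}
\State $\Pi_j:=$ the projection onto the orthogonal complement of $s_1,\dots,s_{j-1}$
\Repeat
\State Draw $x\in X$ uniformly, and set $c:=\Pi_jf_x$ and $B:=\{y\in X:|\Pi_jf_y-c|\le r\}$
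\Until{$|c|\ge1/(2\sqrt\kappa)$, \ $w(B)\ge1/(2\kappa)$ \ and \ $w(T(c)\setminus B)\le K\xi$}
\State $c_j:=c$, \ $B_j:=B$, \ $s_j:=\frac k{|X|}\sum_{y\in B}f_y$
\EndFor
\State \Return $c_1,\dots,c_k$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:centers}
Let the input be $\xi$-clustered, with $\xi$ sufficiently small. Then each trial of Algorithm~\ref{alg:centers} is accepted with probability at least $1/(2\kappa k)$. The classes can be numbered so that $|c_j-e_j|\le2r$ for all $j$.
\end{lemma}
\begin{proof}
We show by induction that, in addition, the sets $B_j$ are disjoint and $w(B_j\triangle C_j)\le2K\xi$. Assume all this for indices below $j$.

\textbf{Step 1: the projection is accurate.} For $a\in\R^{j-1}$ put $g=\sum_{i<j}a_i1_{B_i}$. Then
\[
\sum_{i<j}a_i\bigl(s_i-w(C_i)e_i\bigr)=\frac k{|X|}\sum_xg(x)(f_x-e_{i(x)})+\sum_l(\Gamma a)_l\,e_l,
\]
where $\Gamma_{li}=w(B_i\cap C_l)-w(C_i\cap C_l)$. The first term has norm $O(\sqrt\xi)|a|$, by disjointness, Cauchy--Schwarz and~\eqref{eq:variance}. The absolute column sums of $\Gamma$ are at most $2K\xi$. Its absolute row sums are at most $2\kappa$, again by disjointness. So the second term also has norm $O(\sqrt\xi)|a|$.

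The vectors $w(C_i)e_i$ are orthogonal and have length $\Theta(1)$. Hence $\Pi_j$ has rank $k-j+1$ and is within $O(\sqrt\xi)$ of the projection onto the span of $e_j,\dots,e_k$. In particular,
\begin{equation}\label{eq:proj}
|\Pi_je_i|\le r/2\quad(i<j),\qquad|\Pi_je_i-e_i|\le r/2\quad(i\ge j).
\end{equation}

\textbf{Step 2: many points are accepted.} Sum~\eqref{eq:variance} over an orthonormal basis of the range of $\Pi_j$. The total is at most $(k-j+1)\xi$, so some $i\ge j$ has $\frac k{|X|}\sum_{x\in C_i}|\Pi_j(f_x-e_i)|^2\le\xi$. Let
\[
Y=\{x\in C_i:|\Pi_j(f_x-e_i)|\le r/2\}.
\]
Then $w(C_i\setminus Y)\le4\xi/r^2$, and so $w(Y)\ge1/(2\kappa)$. If $x\in Y$, then $|c-e_i|\le r$ and $B\supseteq Y$. By Lemma~\ref{lem:threshold}, the trial is accepted.

\textbf{Step 3: every accepted point is good.} Let $c$ be accepted and put $u=c/|c|$. Every $y\in B$ has $\ip{f_y,u}\ge|c|-r\ge0.4/\sqrt\kappa$. At most $25\kappa^2$ classes have $\ip{e_i,u}\ge0.2/\sqrt\kappa$. By~\eqref{eq:variance}, the other classes contribute weight at most $25\kappa\xi\le1/(4\kappa)$ to $B$. So $w(B\cap C_i)\ge1/(100\kappa^3)$ for some $i$.

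By~\eqref{eq:variance}, the mean of $f$ over $B\cap C_i$ is within $\sqrt{100\kappa^3\xi}\le r/2$ of $e_i$. Hence $|c-\Pi_je_i|\le3r/2$. Since $|c|>2r$, it follows from~\eqref{eq:proj} that $i\ge j$ and $|c-e_i|\le2r$. Renumber so that $i=j$. As $B\subseteq T(c)$, Lemma~\ref{lem:threshold} and the acceptance test give $w(B\triangle C_j)\le2K\xi$.

Finally, let $y\in B_l$ with $l<j$. Then $|\Pi_jf_y|=|\Pi_j\Pi_l(f_y-s_l/w(B_l))|\le2r<|c|-r$. So $y\notin B_j$.
\end{proof}

\subsection{Resolving overlaps}

Run Algorithm~\ref{alg:centers} on $X=S'$. From now on, weights and threshold sets refer to $X=V$. The embedding of $V$ is clustered around the same centers as that of $S'$. So by Lemma~\ref{lem:threshold}, the sets $T_i=T(c_i)\subseteq V$ satisfy
\begin{equation}\label{eq:Ti}
w(T_i\triangle C_i)\le\xi':=20\kappa\xi .
\end{equation}
For $j\in I\subseteq[k]$ let $o_j(I)=w\bigl(T_j\cap\bigcup_{i\in I\setminus\{j\}}T_i\bigr)$.

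\begin{algorithm}[H]
\caption{\textsc{Rank}$(c_1,\dots,c_k)$}\label{alg:rank}
\begin{algorithmic}[1]
\State $I:=[k]$
\For{$a=1$ to $\lfloor\log_2k\rfloor+1$}
\State Estimate $o_j(I)$ for all $j\in I$ from $O(k\log n/\xi')$ fresh uniform vertices
\State Give rank $a$ to all $j$ whose estimate is at most $6\xi'$, and remove them from $I$
\EndFor
\end{algorithmic}
\end{algorithm}

To answer a query $x$, compute $f_x$. Among the indices $i$ with $x\in T_i$, return one of highest rank, breaking ties by index. If there is none, return the value at $x$ of a fixed $p$-wise independent hash function from $V$ to $[k]$.

\begin{lemma}\label{lem:rank}
Assume~\eqref{eq:Ti} and $Q\ge Q_0$. With probability at least $1-n^{-10}$, every index receives a rank and $w(\widehat C_j\triangle C_j)=O(\xi)$ for all $j$.
\end{lemma}
\begin{proof}
A vertex that lies in $s\ge2$ of the sets $T_i$, $i\in I$, lies in at least $s/2$ of the sets $T_i\setminus C_i$. Hence $\sum_{j\in I}o_j(I)\le2\xi'|I|$, and at least half of the indices have $o_j(I)\le4\xi'$. By a Chernoff bound, each estimate has error at most $o_j(I)/4+\xi'$. So every round removes at least half of $I$, and every removed index has $o_j(I)\le10\xi'$.

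A vertex of $T_j$ is assigned elsewhere only if it lies in another $T_i$ whose rank is at least that of $j$. Therefore $w(C_j\setminus\widehat C_j)\le11\xi'$. A vertex of $\widehat C_j\setminus C_j$ either lies in $T_j\setminus C_j$ or is assigned by hashing. At most $\xi'n$ vertices are hashed. By Lemma~\ref{lem:conc}, each index receives $O(\xi'n/k+\log n)$ of them. This is $O(\xi n/k)$, because $n/k\ge Q_0^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $\sqrt{n/k}\ge Q_0$. Replace $Q$ by $\max\{Q,Q_0\}$, which costs a factor $O^*(1)$. Preprocessing runs Algorithms~\ref{alg:init}, \ref{alg:centers} and~\ref{alg:rank}, allowing $O(k\log n)$ trials per center. By Theorem~\ref{thm:embedding} and Lemmas~\ref{lem:centers} and~\ref{lem:rank}, the error is $O(\beta)$ per cluster with probability at least $9/10$. The answers are consistent because all query randomness comes from stored seeds.

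\textbf{Runtime.} Algorithm~\ref{alg:centers} makes no probes and takes time $O^*(k^{O(1)}mQ)$, including the computation of its input. Algorithm~\ref{alg:rank} evaluates $O^*(k)$ embeddings, which takes $O^*(kQ)\le O^*(n/Q)$ probes. The remaining bounds come from Theorem~\ref{thm:embedding}. A run that exceeds them is stopped and counted as a failure.

\textbf{Random bits.} A walk needs $O^*(1)$ bits. A $p$-wise independent family of at most $n$ strings of length $O^*(1)$ has a seed of length $O^*(1)$. Hence one sketch needs $O^*(1)$ bits, and so does each of the three families of sketches. The remaining steps use $O^*(k^{O(1)})$ bits.

\textbf{Very small clusters.} If $\sqrt{n/k}<Q_0$, then $Q$, $n/k$ and $d\le2|C_1|$ are all $O^*(1)$. We read the whole graph and compute the bottom $k$ eigenvectors. By Lemma~\ref{lem:subspace}, the spectral embedding scaled by $\sqrt{n/k}$ is $O(\beta)$-clustered. We run Algorithms~\ref{alg:centers} and~\ref{alg:rank} on it, distribute the uncovered vertices evenly, and store the partition. Rounding in the even distribution is harmless: if $\xi'n/k<1$, then~\eqref{eq:Ti} leaves no vertex uncovered.\qed

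\section{The lower bound}

In this section we prove Theorem~\ref{thm:lower}. Put $N=n/2$ and $s=(d-2)/d$. The value $\lambda^*$ corresponds to $y=\frac12\ln(d-1)$, so $h(\lambda^*)=s\ln(d-1)$. Define $\theta$, $\eta$ and $\rho$ by
\[
\ln\frac1\theta=\Bigl(1-\frac\zeta8\Bigr)\frac\mu s,\qquad\theta=1-2\eta,\qquad\theta^2=(d-1)^{-\rho}.
\]
Then $\eta\le3\mu/2$ and $2\rho=(4-\zeta/2)\mu/h(\lambda^*)$. For small $\mu$,
\begin{equation}\label{eq:rho}
\frac{2\rho}{1+\rho}\ge(4-\zeta)\frac{\mu}{h(\lambda^*)} .
\end{equation}

Let $G_0$ be the $d$-regular multigraph on $[N]$ given by a uniform matching of $dN$ half-edges. Give its vertices independent uniform labels $\sigma_u\in\{\pm1\}$. Give its edges independent noise signs $z_e$ with $\Pr[z_e=-1]=\eta$. For $e=uv$ set $\tau_e=\sigma_u\sigma_vz_e$. The graph $G$ has vertex set $[N]\times\{\pm1\}$, and each $e=uv$ joins $(u,a)$ to $(v,a\tau_e)$ for $a=\pm1$. The \emph{planted half} is $S_0=\{(u,\sigma_u):u\in[N]\}$.

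\subsection{The instances are clusterable}

\begin{lemma}\label{lem:instance}
If $\mu$ is sufficiently small, then the following holds with probability bounded away from zero as $N\to\infty$. The graph $G$ is simple, $\lambda_2\le\mu$, $\lambda_3\ge\lambda^*-\zeta$, and $G$ has a $(2,\lambda^*/20,5\mu)$-clustering $(C_1,C_2)$ with $|C_1\triangle S_0|\le N/10$.
\end{lemma}
\begin{proof}
The graph $G_0$ is simple with probability bounded away from zero. By Friedman's theorem~\cite{Fri}, the second adjacency eigenvalue of a uniform simple $d$-regular graph is at most $2\sqrt{d-1}+o(1)$ with probability $1-o(1)$. So we may fix a simple $G_0$ whose normalized Laplacian $L_0$ has second eigenvalue at least $\lambda':=\lambda^*-\zeta/2$.

Let $L_z$ be obtained from $L_0$ by multiplying the entries of each edge $e$ by $z_e$. The functions $(u,a)\mapsto g(u)$ and $(u,a)\mapsto a\sigma_ug(u)$ show that the spectrum of $G$ is the union of the spectra of $L_0$ and $L_z$. In this proof, $t=72/\zeta$, and implicit constants depend only on $d$ and $\zeta$.

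\textbf{The second eigenvalue.} Let $Y=N^{-1}\mathbf1^Te^{-tL_z}\mathbf1$. This is the mean product of the signs $z_e$ along a walk of time $t$ from a uniform vertex. The number of edges that the walk uses an odd number of times is at most the displacement of its lift to the $d$-regular tree. That displacement has drift $s$ away from the root and drift $1$ at the root, where the expected total time spent is $(d-1)/(d-2)\le2$. Its mean is thus at most $st+2$, and Jensen's inequality gives $\E Y\ge\theta^{st+2}$.

Changing one sign changes $Y$ by $O(1/N)$. By the bounded differences inequality, $Y\ge\theta^{st+3}$ with probability $1-o(1)$. The least eigenvalue of $L_z$ is then at most $(s+3/t)\ln(1/\theta)\le\mu$.

\textbf{The third eigenvalue.} The matrix $\Delta=e^{-tL_0}-e^{-tL_z}$ lies entrywise between $0$ and $2e^{-tL_0}$. Its average row sum is $1-Y=O(\eta)$. Let $Z$ be the set of rows with sum above $\sqrt\eta$, so that $|Z|=O(\sqrt\eta N)$. The $Z\times Z$ block of $\Delta$ has norm at most $2(e^{-t\lambda'}+|Z|/N)$. The other blocks have norm $O(\eta^{1/4})$ by the Schur test. For small $\eta$, Weyl's inequality now bounds the second largest eigenvalue of $e^{-tL_z}$ by $4e^{-t\lambda'}$. Hence $\lambda_3\ge\lambda'-(\ln4)/t\ge\lambda:=\lambda^*-\zeta$.

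\textbf{The clustering.} Write $\partial U$ for the edge boundary of $U$. With probability $1-o(1)$ we have $|\partial S_0|\le2\eta dN$. Let $C_1$ minimize $|\partial C_1|+0.1\lambda d\,|C_1\triangle S_0|$, and let $C_2$ be its complement. Then $|\partial C_1|\le2\eta dN$ and $|C_1\triangle S_0|\le20\eta N/\lambda$. So both parts have outer conductance at most $3\eta\le5\mu$.

Let $U\subseteq C_i$ with $|U|\le|C_i|/2\le0.51N$. Lemma~\ref{lem:subspace}, applied to the planted partition, gives $|\partial U|\ge0.4\lambda d|U|$. Moving $U$ to the other side does not decrease the objective, so
\[
|E(U,V\setminus C_i)|\le|E(U,C_i\setminus U)|+0.1\lambda d|U| .
\]
Therefore $|E(U,C_i\setminus U)|\ge0.15\lambda d|U|\ge\lambda^*d|U|/20$.
\end{proof}

\subsection{The information available to a query}

A probe to $G$ can be simulated by a probe to $G_0$ that names a half-edge and learns its partner and the sign $\tau_e$. We say that the probe \emph{lands} on the vertex of the partner. From here on, implicit constants may depend on $d$ and $\eta$.

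\begin{lemma}\label{lem:info}
Let $\sqrt N\le P\le N/10$ and $1\le Q\le P$, and let $x,x'\in[N]$ be independent and uniform. Suppose that an algorithm receives $x'$ and makes $P$ probes, then receives $x$ and makes $Q$ more probes, and outputs $g\in\{\pm1\}$. Then
\[
\E[g\,\sigma_x\sigma_{x'}]\le O\Bigl(\frac PN+\frac{Q^2}N+\sqrt{(P/N)^{1+\rho}\,Q^{1-\rho}}\Bigr).
\]
\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic and never probes an explored edge. Given the past, the partner of a probed half-edge is uniform among the free half-edges and independent of $\sigma$. So a probe lands on any given vertex with probability at most $2/N$.

We will reveal the labels of some vertices, called \emph{pins}, chosen as a function of the transcript. The conditional distribution of $\sigma$ is then proportional to $\prod_{e=uv\text{ explored}}(1+\theta\tau_e\sigma_u\sigma_v)$, with the pinned labels fixed. By a \emph{component} we mean a connected component of the explored graph with the pins deleted. Labels in different components are conditionally independent.

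At most $d(d-1)^{j-1}$ vertices lie at distance $j\ge1$ from a vertex $u$. Hence, in any graph of maximum degree $d$, every set $Y$ of vertices satisfies
\begin{equation}\label{eq:ball}
\sum_{v\in Y}\theta^{2\dist(u,v)}=O(|Y|^{1-\rho}).
\end{equation}

\textbf{Step 1: pins after the first $P$ probes.} Let $R=N/P$. Pin $x'$, and pin every vertex on which a probe landed when that vertex had already been seen. The vertex being probed counts as seen. This creates $O(P^2/N)$ pins in expectation, and all components are now trees. Pin at most $2P/R=2P^2/N$ further vertices so that every tree has at most $R$ vertices.

Regard each explored edge from a tree to a pin as leading to a separate leaf. In every tree, take the minimal subtree that spans these leaves, and pin its vertices of degree at least $3$. This multiplies the number of pins by at most $d+1$. Call a vertex \emph{old} if it has now been seen or pinned, and call the components of old vertices \emph{pieces}. Every piece has at most $R$ vertices and at most two edges to pins.

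Let $m_v$ be the conditional mean of $\sigma_v$ at this moment. It is zero if $v$ is not old, or if $v$ lies in a piece with no edge to a pin. If the piece has one pinned leaf, at distance $j_1$ from $v$, then $|m_v|=\theta^{j_1}$. If it has two, at distances $j_1$ and $j_2$, then Bayes' rule gives $|m_v|\le(\theta^{j_1}+\theta^{j_2})/(1-\theta)$. By~\eqref{eq:ball},
\begin{equation}\label{eq:mass}
\E\sum_vm_v^2=O\bigl((P^2/N)R^{1-\rho}\bigr)=O\bigl(N(P/N)^{1+\rho}\bigr).
\end{equation}

\textbf{Step 2: the component of $x$ stays a tree.} The vertex $x$ is old with probability $O(P/N)$, and in that case we stop. Otherwise we mark $x$. During the last $Q$ probes, we mark every vertex that is not old as soon as it is probed or reached. When a probe lands on an old vertex, we mark the components of both of its endpoints. Pins are never marked. If a probe lands on a vertex that is already marked, we stop before revealing its sign.

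Until we stop, every explored component is either fully marked, or consists of one unmarked piece with marked trees hanging from it and no new edges to pins. A probe lands on an old vertex with probability $O(P/N)$, and then marks at most $2R$ old vertices. So the expected number of marked vertices is $O(Q)$, and the probability of landing on one is $O(Q^2/N)$.

The component of $x$ is fully marked. It therefore changes only through probes from its own vertices. Such a probe lands on an unseen vertex, on a pin, or in an unmarked piece, so the component stays a tree. The vertex $v$ on which the probe lands still has conditional mean $m_v$, because hanging trees without pins do not affect marginals.

\textbf{Step 3: a martingale.} Let $M_j$ be the conditional mean of $\sigma_x$ after $j$ of the last $Q$ probes, frozen when we stop. Set it to zero throughout if $x$ is old. This is a martingale with $M_0=0$. It moves only when we reveal the sign $\tau_e$ of an edge $e=uv$ with $u$ in the component of $x$. Given the past and $v$, the label $\sigma_v$ is independent of $(\sigma_x,\sigma_u)$. Since $\tau_e$ takes two values, the conditional mean square of the increment is
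\[
\frac{\Cov(\sigma_x,\tau_e)^2}{\operatorname{Var}(\tau_e)}\le\frac{\Cov(\sigma_x,\sigma_u)^2\,m_v^2}{1-\theta^2}.
\]

Along the tree path from $x$ to $u$, the labels form a Markov chain. The mean of each label given the previous label $a$ has the form $\tanh(\pm a\operatorname{artanh}\theta+F)$ for some real $F$. As a function of $a\in\{\pm1\}$, this has slope at most $\theta$ in absolute value. Hence $|\Cov(\sigma_x,\sigma_u)|\le\theta^{\dist(x,u)}$, with distance measured in the tree.

Averaging over $v$ replaces $m_v^2$ by at most $\frac2N\sum_vm_v^2$. Each $u$ is probed at most $d$ times, and at most $Q$ vertices are probed. By~\eqref{eq:ball} and~\eqref{eq:mass},
\[
\E M_Q^2=O\bigl((P/N)^{1+\rho}Q^{1-\rho}\bigr).
\]
If we do not stop, then $g\,\sigma_{x'}$ is determined by the revealed information. So $\E[g\,\sigma_x\sigma_{x'}]\le\Pr[\text{stop}]+\E|M_Q|$, which proves the lemma.
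\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let the oracle make at most $P_0$ probes in preprocessing. On inputs outside the promise, cut it off when it exceeds its probe bounds. Let $\widehat\sigma_x\in\{\pm1\}$ be its answer when $(x,+1)$ is the first query, and put $Y=N^{-1}\sum_x\widehat\sigma_x\sigma_x$.

If the event of Lemma~\ref{lem:instance} holds and the oracle succeeds, then up to a global sign at most $N/5$ of these answers differ from $\sigma$. In that case $|Y|\ge3/5$. Therefore
\[
\E[\widehat\sigma_x\widehat\sigma_{x'}\sigma_x\sigma_{x'}]=\E Y^2=\Omega(1).
\]
Let $P=\max\{P_0+Q,\lceil\sqrt N\rceil\}$. If $P>N/10$, we are done. Otherwise apply Lemma~\ref{lem:info} with $g=\widehat\sigma_x\widehat\sigma_{x'}$, treating the preprocessing and the query $x'$ as the first phase. For small $c$, the term $Q^2/N\le2c^2$ is negligible. So either $P=\Omega(N)$ or $(P/N)^{1+\rho}Q^{1-\rho}=\Omega(1)$. In both cases
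\[
P=\Omega\bigl(N/Q^{1-2\rho/(1+\rho)}\bigr).
\]
Since $Q\le\sqrt n$, the right-hand side grows faster than $\sqrt N$. The same bound therefore holds for $P_0$. Together with~\eqref{eq:rho}, this proves the theorem.\qed

\end{document}
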